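\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV12]{typearea}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pE}{\mathbb{E}}
\newcommand{\Prw}{\operatorname{P}}
\newcommand{\Erw}{\operatorname{E}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\czero}{\mathbf{A0}}
\newcommand{\cone}{\mathbf{A1}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\Vb}{\overline{V}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A short proof of the invariance principle for reflection invariant
random walks in weakly random environment}
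\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small i.i.d.\ perturbations of simple random walk on $\Z^d$,
$d\geq 3$, whose law is invariant under the coordinate reflections. For
environments balanced in one direction, Baur proved the convergence of
normalized mean sojourn times and a quenched invariance principle, building
on the analysis of exit laws by Baur and Bolthausen. We give a short proof
of both theorems that uses no result of either paper. It rests on a single
induction: regularity of harmonic functions makes the moments of exit laws
concentrate, and concentration gives regularity on a larger scale. The
balance condition enters only through an a priori bound on sojourn times.
In a final section we prove that bound without it.
\end{abstract}

\section{Introduction and main results}
\subsection{The model}
Let $d\geq 3$. An environment $\omega=(\omega_x)_{x\in\Z^d}$ attaches to
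each site a probability vector $\omega_x$ indexed by the unit vectors
$\pm e_1,\dots,\pm e_d$. Under $\pP$, with expectation $\pE$, these vectors
are i.i.d.\ with law $\mu$. The {\it random walk in random environment}
(RWRE) $(X_n)_{n\geq0}$ jumps from $x$ to $x+e$ with probability
$\omega_x(e)$. Its law for fixed $\omega$ and $X_0=x$ is $\Prw_{x,\omega}$,
with expectation $\Erw_{x,\omega}$. The following conditions are those of
Baur~\cite{Ba}.
\begin{itemize}
\item $\czero(\e)$: almost surely, $|\omega_0(e)-1/(2d)|\leq\e$ for all $e$.
\item $\cone$: for each $i$, exchanging $\omega_0(e_i)$ and
$\omega_0(-e_i)$ preserves the law of $\omega_0$.
\item $\cB$: almost surely, $\omega_0(e_1)=\omega_0(-e_1)$.
\end{itemize}

\subsection{Main results}
Write $V_L(x)=\{y\in\Z^d:|y-x|\leq L\}$, $V_L=V_L(0)$ and
$\tau_V=\inf\{n\geq0:X_n\notin V\}$. The next three statements are the
main results of~\cite{Ba}. Our aim is to prove them simply and from scratch.

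\begin{theorem}[Quenched mean sojourn times]\label{thm-times}
For every $0<\eta<1$ there is $\e_0>0$ with the following property. Under
$\cone$, $\cB$ and $\czero(\e)$ with $\e\leq\e_0$, there is a constant
$D\in[1-\eta,1+\eta]$ such that $\pP$-almost surely, for every
$p\in\mathbb{N}$,
$$
\lim_{L\to\infty}\ \sup_{|x|\leq L^p}
\left|L^{-2}\Erw_{x,\omega}[\tau_{V_L(x)}]-D\right|=0.
$$
\end{theorem}

\begin{corollary}[Quenched moments]\label{cor-moments}
Under the same assumptions, $\pP$-almost surely, for all $p,m\in\mathbb{N}$,
$$
\limsup_{L\to\infty}\ \sup_{|x|\leq L^p}
L^{-2m}\Erw_{x,\omega}[\tau^m_{V_L(x)}]\leq 2^mm!\,.
$$
\end{corollary}

Let $(X^n_t)_{t\geq0}$ be the piecewise linear path with $X^n_{j/n}=X_j$.
Paths are compared uniformly on compact time intervals.

\begin{theorem}[Quenched invariance principle]\label{thm-clt}
Suppose that $\cone$, $\cB$ and $\czero(\e)$ hold, with $\e$ small enough.
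Then the limits
\begin{equation}\label{eq-pinfty}
2p_\infty(e_i)=\lim_{L\to\infty}\pE\Erw_{0,\omega}
\left[(X_{\tau_{V_L}}\cdot e_i)^2/|X_{\tau_{V_L}}|^2\right],
\quad i=1,\dots,d,
\end{equation}
exist and are positive. Let $\Lam$ be the diagonal matrix with these
entries. For $\pP$-almost every $\omega$, the law of $X^n_\cdot/\sqrt n$
under $\Prw_{0,\omega}$ converges weakly to that of a Brownian motion with
diffusion matrix $D^{-1}\Lam$.
\end{theorem}

A short additional argument gives the following extension, which is
anticipated in~\cite{Ba} and left open there. We know of no earlier proof.

\begin{theorem}\label{thm-noB}
The three statements above remain true without Condition $\cB$.
\end{theorem}

Environments balanced in all directions were treated by Lawler~\cite{La}.
For isotropic perturbations of simple random walk, the invariance principle
is due to Bricmont and Kupiainen~\cite{BK}, and its analog for diffusions
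to Sznitman and Zeitouni~\cite{SZ}. Bolthausen and Zeitouni~\cite{BZ}
introduced a multiscale analysis of exit laws, which Baur and
Bolthausen~\cite{BB} revised and extended to Condition $\cone$. The
existence of~\eqref{eq-pinfty} is one of the results of~\cite{BB}.

The proof in~\cite{Ba} starts from the ninety pages of~\cite{BB}, including
their internal Green's function bounds. It adds difference estimates for
these Green's functions and a second induction for the sojourn times. The
proof below replaces both papers for the purpose at hand. It needs no
perturbation expansion, no coarse grained Green's function, no local limit
theorem, no special treatment of boundary layers and no hierarchy of bad
points.

Several of its ingredients are borrowed. Coarse graining by exits from
balls of random radius, and gaining probability by tolerating one bad
region, come from~\cite{BZ,BB}. Scale-dependent covariances are used
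in~\cite{BB}. The use of $\cB$ and the plan of passing from the coarse
grained walk to the RWRE by a time change are from~\cite{Ba}. H\"older
estimates are propagated across scales in~\cite{SZ}, where traps are also
controlled through the existence of several escape routes. Regularity by
harmonic approximation goes back to Avellaneda and Lin~\cite{AvL}. Playing
it against a concentration inequality is a method of stochastic
homogenization: see Gloria, Neukamm and Otto~\cite{GNO} and, for balanced
models, Armstrong and Lin~\cite{ArL} and Guo and Tran~\cite{GT}. Martingale
concentration is applied to ballistic RWRE in~\cite{Sz,Be}. Our
contribution is to close such a loop in the presence of a random drift,
where no regularity is available a priori.

\subsubsection{Organization of the paper and strategy of the proofs}
We call a ball regular if it satisfies an oscillation bound and a hitting
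bound, with exponents $\alpha<1$ and $\beta<d-2$. Suppose that balls with
radii between $\ell=L^{9/10}$ and about $L$ are regular. Changing the
environment in a typical block of size $\ell$ then changes an exit
expectation on scale $L$ by $O((\ell/L)^{\alpha+\beta})$. There are about
$(L/\ell)^d$ blocks, and since $d\geq3$ we can take $2\alpha+2\beta>d$. So
exit expectations concentrate (Section~\ref{Sconc}).

By $\cone$, a step of size $L$ then has almost no drift and an almost
deterministic covariance. On a somewhat larger scale, the walk therefore
exits like Brownian motion, and this gives regularity back
(Section~\ref{Sind}). The same concentration lemma yields
Theorem~\ref{thm-times} (Section~\ref{Stimes}), and the martingale central
limit theorem yields Theorem~\ref{thm-clt} (Section~\ref{Sclt}).
Section~\ref{SnoB} is needed only for Theorem~\ref{thm-noB}.

\subsection{Some notation}
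\subsubsection{Sets, functions and stopping times}
We take $\e\leq1/(4d)$ and consider only environments that satisfy the
bound in $\czero(\e)$ at every site. We write $\Prw_x,\Erw_x$ when $\omega$
is understood. The outer boundary of $V\subset\Z^d$ is $\partial V$, and
$\Vb=V\cup\partial V$. A function $u$ is {\it harmonic} in $V$ if
$u(x)=\sum_e\omega_x(e)u(x+e)$ for $x\in V$. We put
$\osc_Vu=\max_Vu-\min_Vu$ and
$$
H_V=\inf\{n\geq0:X_n\in V\},\quad \tau_r=\tau_{V_r},\quad
T_r(z)=\max_y\Erw_y[\tau_{V_r(z)}],\quad T_r=T_r(0).
$$
Since $\tau^m\leq m!\,\#\{0\leq n_1\leq\dots\leq n_m<\tau\}$, the Markov
property gives
\begin{equation}\label{eq-kac}
\Erw_y[\tau_{V_r(z)}^m]\leq m!\,T_r(z)^m.
\end{equation}

\subsubsection{Constants}
We fix $a=1/200$, $\alpha=9/10$ and $\beta=d/2-3/5$. Thus
$$
0<\beta<d-2,\qquad 2\beta<d,\qquad 2\alpha+2\beta-d=3/5.
$$
Three parameters are chosen in this order: a large $K\geq16$, a large
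$L_0$, and a small $\e_0$. In the end they depend only on $d$. Constants
$C_d$ depend only on $d$. Constants $C,c>0$, and those in $O(\cdot)$,
depend only on $d$ and $K$. We use without comment that $L_0$ is large in
terms of $K$.

\subsubsection{Standard facts}
Beyond elementary probability, we use only the following.
\begin{itemize}
\item[(F1)] A sum of martingale differences bounded by constants $c_i$
exceeds $s$ in absolute value with probability at most
$2\exp(-s^2/(2\sum c_i^2))$ (Azuma--Hoeffding).
\item[(F2)] Let $r$ be large. If $u$ is harmonic in $V_r$ for simple random
walk, then $|u(x)-u(y)|\leq C_d|x-y|r^{-1}\osc_{\Vb_r}u$ on $V_{r/2}$.
Simple random walk from $y$ visits $V_r$ with probability at most
$C_d(r/|y|)^{d-2}$. See~\cite[Sections 6.3 and 6.4]{LL}.
\item[(F3)] Harmonic polynomials are dense in the continuous functions on a
sphere in $\R^d$. If such a polynomial $\phi$ is bounded by $2$ on
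$\{|\xi|=s\}$, then $|\nabla\phi|\leq C_d/s$ on $\{|\xi|\leq s/2\}$.
\item[(F4)] Consider $\R^d$-valued martingales started at $0$, with jumps
bounded by constants tending to $0$. If their predictable covariations at
each time $s$ converge in probability to $s\Lam$, then they converge in law
to Brownian motion with diffusion matrix $\Lam$.
See~\cite[Theorem 7.1.4]{EK}.
\end{itemize}

\section{Regular balls and concentration}\label{Sconc}
\subsection{Regular balls}
We call the ball $V_r(z)$ {\it regular} if the following two properties hold.
\begin{itemize}
\item[(R1)] Every $u$ harmonic in $V_r(z)$ satisfies
$\osc_{\Vb_{r/K}(z)}u\leq K^{-\alpha}\osc_{\Vb_r(z)}u$.
\item[(R2)] For every $y\notin V_{r/K}(z)$, we have
$\Prw_y(H_{\partial V_{r/K^2}(z)}<\tau_{V_r(z)})\leq\frac12K^{-\beta}$.
\end{itemize}
Regularity depends only on the environment in $V_r(z)$.

\begin{lemma}\label{lem-hit}
Let $r_j=K^jr_0$ with $r_0\geq K$, and suppose that $V_{r_j}(z)$ is regular
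for $1\leq j\leq J$. Then for $0\leq j\leq J$ and $y\notin V_{r_j}(z)$,
$$
\Prw_y\big(H_{V_{r_0}(z)}<\tau_{V_{r_J}(z)}\big)\leq K^{-\beta j}.
$$
\end{lemma}
\begin{proof}
Let $m_j$ be the supremum of this probability over $y\notin V_{r_j}(z)$, so
that $1\geq m_0\geq\dots\geq m_J=0$. For $1\leq j<J$, start outside
$V_{r_j}(z)$ and stop on reaching $\partial V_{r_{j-1}}(z)$ or the
complement of $V_{r_{j+1}}(z)$. By (R2),
$m_j\leq m_{j+1}+\frac12K^{-\beta}(m_{j-1}-m_{j+1})$. Hence
$m_j-m_{j+1}\leq K^{-\beta}(m_{j-1}-m_j)$. Summing these inequalities from
$j$ to $J-1$ gives $m_j\leq K^{-\beta}m_{j-1}$.
\end{proof}

\subsection{The influence of a block on a coarse grained step}
Let $L\geq L_0$. Take i.i.d.\ radii $t_1,t_2,\dots$, uniform on $[L,2L]$
and independent of everything else, and include them in $\Prw_{x,\omega}$.
The {\it coarse grained walk} on scale $L$ is $Y_j=X_{\sigma_j}$, where
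$$
\sigma_0=0,\qquad
\sigma_j=\inf\{n\geq\sigma_{j-1}:|X_n-Y_{j-1}|>t_j\}.
$$
Write $\sigma=\sigma_1$. Given $f:\Z^d\to[-1,1]$ and $\vartheta\geq0$, we
study
$$
F(\omega)=\Erw_{0,\omega}[f(X_\sigma)+\vartheta\sigma]
=\frac1L\int_L^{2L}\Erw_{0,\omega}[f(X_{\tau_t})+\vartheta\tau_t]\,dt.
$$
Put $\ell=L^{9/10}$ and $r_j=K^j\ell$, and let $J$ be minimal with
$r_J\geq4L$. Let $\mathcal G$ be the event that
\begin{equation}\label{eq-G}
V_{r_j}(z)\text{ is regular and }\vartheta T_{r_j}(z)\leq(r_j/L)^2
\quad\text{for all }z\in V_{2L},\ 1\leq j\leq J.
\end{equation}
On $\mathcal G$, both $|F|$ and $1+\vartheta T_{2L}$ are at most
$M=1+16K^2$.

\begin{lemma}\label{lem-influence}
If $\omega,\omega'\in\mathcal G$ agree outside $V_\ell(z)$, where
$z\in V_{2L}$, then
$$
|F(\omega)-F(\omega')|\leq C(\ell/L)^\alpha(1+|z|/\ell)^{-\beta}.
$$
\end{lemma}
\begin{proof}
Fix $t\in[L,2L]$. Let
$u(x)=\Erw_{x,\omega}[f(X_{\tau_t})+\vartheta\tau_t]$, and define $u'$ in
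the same way with $\omega'$. Both are bounded by $M$. The difference
$v=u-u'$ vanishes outside $V_t$ and is harmonic for $\omega$ in
$V_t\setminus V_\ell(z)$. Since $V_t\subset V_{r_J}(z)$, optional stopping
and Lemma~\ref{lem-hit} give
\begin{equation}\label{eq-decay}
|v(y)|\leq K^{-\beta j}\|v\|_\infty
\quad\text{for }y\notin V_{r_j}(z),\ 0\leq j\leq J.
\end{equation}
In particular, $|v(0)|\leq C(1+|z|/\ell)^{-\beta}\|v\|_\infty$. We claim that
\begin{equation}\label{eq-sup}
\|v\|_\infty\leq C\ell^\alpha\,\big|t-|z|\big|^{-\alpha}.
\end{equation}
As $\alpha<1$, the right side has average at most $C(\ell/L)^\alpha$ over
$t\in[L,2L]$. So the claim implies the lemma.

If $|t-|z||\leq K\ell$, then~\eqref{eq-sup} is trivial. If $|z|>t+K\ell$,
then $v=0$. In the remaining case, let $n\geq1$ be maximal with
$r_n\leq t-|z|$, and put $o_j=\osc_{\Vb_{r_j}(z)}u$. For $1\leq j\leq n$
and $\tau=\tau_{V_{r_j}(z)}$ we have
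$u(x)=\Erw_{x,\omega}[u(X_\tau)]+\vartheta\Erw_{x,\omega}[\tau]$. The first
term is harmonic in $V_{r_j}(z)$, so~\eqref{eq-G} gives
$$
o_{j-1}\leq K^{-\alpha}o_j+(r_j/L)^2\leq K^{-\alpha}o_j+4K^{-2(n-j)}.
$$
Iterating from $o_n\leq2M$, we get $o_1\leq CK^{-\alpha n}$.

The maximum of $|v|$ is attained at some $x\in V_\ell(z)$. With
$\tau=\tau_{V_{r_1}(z)}$, the Markov property for $u'$ gives
$$
v(x)=\Erw_{x,\omega'}\big[u(x)-u(X_\tau)+v(X_\tau)-\vartheta\tau\big].
$$
By~\eqref{eq-decay} and~\eqref{eq-G},
$\|v\|_\infty\leq o_1+K^{-\beta}\|v\|_\infty+(r_1/L)^2$. Therefore
$\|v\|_\infty\leq CK^{-\alpha n}$, which is~\eqref{eq-sup}.
\end{proof}

\subsection{Concentration}
The next lemma is an instance of the method of typical bounded differences,
see Warnke~\cite{Wa}. We include the proof.

\begin{lemma}\label{lem-conc}
With $\bar F=\min\{F,M\}$,
$$
\pP\big(|F-\pE\bar F|>L^{-5a}\big)\leq
2\exp(-cL^{1/100})+L^d\,\pP(\mathcal G^c).
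$$
\end{lemma}
\begin{proof}
Cut $V_{2L}$ along a grid of mesh $\ell/\sqrt d$ into at most $CL^{d/10}$
nonempty blocks $B_i$. Pick $z_i\in B_i$, and let $c_i$ be the bound of
Lemma~\ref{lem-influence} for $z=z_i$. Then
$$
\sum_ic_i^2\leq C(\ell/L)^{2\alpha}(L/\ell)^{d-2\beta}=CL^{-3/50}.
$$
Let $\mathcal F_i$ be generated by $\omega$ on $B_1\cup\dots\cup B_i$. Let
$\omega^i$ be $\omega$ resampled independently on $B_i$, and put
$\delta_i=\bar F(\omega)-\bar F(\omega^i)$. Then
$$
\bar F-\pE\bar F=\sum_i\pE[\delta_i1_{\{|\delta_i|\leq c_i\}}\mid\mathcal F_i]
+\sum_i\pE[\delta_i1_{\{|\delta_i|>c_i\}}\mid\mathcal F_i].
$$
Given $\mathcal F_{i-1}$, the law of $\delta_i$ is symmetric. So the first
sum consists of martingale differences bounded by $c_i$. By (F1), its
modulus exceeds $\frac12L^{-5a}$ with probability at most
$2\exp(-cL^{1/100})$. By Lemma~\ref{lem-influence},
$\pP(|\delta_i|>c_i)\leq2\pP(\mathcal G^c)$, so the second sum has first
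absolute moment at most $CL^{d/10}\pP(\mathcal G^c)$. Apply Markov's
inequality to it, and recall that $F=\bar F$ on $\mathcal G$.
\end{proof}

\section{Propagation of regularity}\label{Sind}
In this section we assume $\cone$ but not $\cB$. The symbol $o(1)$ stands
for a quantity that tends to zero as $L_0\to\infty$ with $K$ fixed,
uniformly in all other variables.

\subsection{Condition $\cC$ and the main technical statement}
Condition $\cC(R)$ is the statement that
$$
\pP(V_r\text{ is not regular})\leq\exp\left(-(\log r)^3\right)
\quad\text{for all }L_0^{9/10}\leq r\leq R.
$$

\begin{proposition}\label{prop-main}
For $K$ large, then $L_0$ large and then $\e_0$ small, Conditions
$\czero(\e_0)$ and $\cone$ imply $\cC(R)$ for every $R$.
\end{proposition}

\subsection{Good and bad points}
Define scales by $L_{k+1}=L_k^{1+a}$. Consider the coarse grained walk on
scale $L=L_k$, and set
$$
b=\sqrt{7/3},\qquad Z=\frac{X_\sigma-X_0}{bL},\qquad
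\Lam_k=\pE\Erw_{0,\omega}[ZZ^T].
$$
We have $|Z|\leq2$. Since $t_1<|X_\sigma-X_0|\leq t_1+1$ and $t_1^2$ has
mean $(bL)^2$, we also have $\tr\Lam_k=1+O(1/L)$. By $\cone$, the averaged
law of $Z$ is invariant under the coordinate reflections. Hence
$\pE\Erw_{0,\omega}[Z]=0$ and $\Lam_k$ is diagonal. We call $x$ {\it
$k$-good} if
$$
|\Erw_x[Z]|+|\Erw_x[ZZ^T]-\Lam_k|\leq L^{-4a},
$$
and {\it $k$-bad} otherwise. This depends only on the environment in
$V_{2L}(x)$.

Apply Lemma~\ref{lem-conc} with $\vartheta=0$ to each entry of $Z/4$ and
$ZZ^T/4$. Under $\cC(4KL)$, a union bound gives
$\pP(\mathcal G^c)\leq L^{d+1}\exp(-(\frac9{10}\log L)^3)$. As
$(9/10)^3>2/3$, we obtain
\begin{equation}\label{eq-bad}
\cC(4KL_k)\quad\Longrightarrow\quad
\pP(x\text{ is $k$-bad})\leq\exp\left(-\tfrac23(\log L_k)^3\right).
\end{equation}

\subsection{Comparison with Brownian motion}
From now on, $k$, $L$, $R$ and $h$ are always related by
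\begin{equation}\label{eq-scales}
L=L_k,\qquad L_{k+1}\leq R\leq L_{k+2},\qquad h=bL/R.
\end{equation}
Thus $L^{-3a}\leq h\leq2L^{-a}$. For smooth $\phi:\R^d\to\R$, let
$\|\phi\|$ be its $C^3$ norm on $\{|\xi|\leq2\}$.

\begin{lemma}\label{lem-dynkin}
Let $x\in U\subset V_R$, and suppose that all points of $U$ are $k$-good.
Let $N=\min\{j:\sigma_j\geq\tau_U\}$. Then $h^2\Erw_x[N]\leq2$, and
$$
\Erw_x[\phi(X_{\tau_U}/R)]-\phi(x/R)=
\frac{h^2}2\Erw_x\Big[\sum_{j<N}\tr\big(\Lam_k\nabla^2\phi(Y_j/R)\big)\Big]
+O(L^{-a}\|\phi\|).
$$
\end{lemma}
\begin{proof}
For $y\in U$, Taylor's formula gives
$$
\Erw_y[\phi(y/R+hZ)]-\phi(y/R)=
\frac{h^2}2\tr\big(\Lam_k\nabla^2\phi(y/R)\big)
+O\big((hL^{-4a}+h^3)\|\phi\|\big),
$$
and the error is $O(h^2L^{-a}\|\phi\|)$. The event $\{j<N\}$ is determined
by the path up to time $\sigma_j$, and it implies $Y_j\in U$. Moreover,
$N\leq\tau_U$ is integrable and $|Y_N-X_{\tau_U}|\leq4L+2$. Summing over
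$j<N$ therefore gives the stated formula, with error
$O(L^{-a}\|\phi\|(1+h^2\Erw_x[N]))$. For $\phi(\xi)=|\xi|^2$ this implies
$h^2\Erw_x[N]\leq1+O(L^{-a}(1+h^2\Erw_x[N]))$, so $h^2\Erw_x[N]\leq2$.
\end{proof}

If all points of $U=V_R$ are $k$-good, the choices $\phi(\xi)=|\xi|^2$ and
$\phi(\xi)=\xi_i\xi_j$ give
\begin{equation}\label{eq-N}
h^2\Erw_x[N]=1-|x|^2/R^2+O(L^{-a})
\end{equation}
and $R^{-2}\Erw_0[X_{\tau_R}X_{\tau_R}^T]=\Lam_k+O(L^{-a})$. Under
$\cC(4KL_k)$, it follows with~\eqref{eq-bad} that
\begin{equation}\label{eq-cov}
R^{-2}\,\pE\Erw_{0,\omega}[X_{\tau_R}X_{\tau_R}^T]=\Lam_k+O(L_k^{-a}),
\qquad \Lam_{k+1}=\Lam_k+O(L_k^{-a}).
\end{equation}
The second relation is the average of the first over
$R\in[L_{k+1},2L_{k+1}]$, with weight proportional to $R^2$.

A single small bad region does no harm: the walk is unlikely to find it,
and cannot be carried far by it.

\begin{lemma}\label{lem-onebad}
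Suppose that $|\Lam_k-I/d|\leq L_0^{-a/2}$ and that any two $k$-bad points
of $V_R$ are within distance $4L$. If $x\in U\subset V_R$ and
$\Delta\phi=0$ on $U/R$, then
$$
\big|\Erw_x[\phi(X_{\tau_U}/R)]-\phi(x/R)\big|\leq o(1)\|\phi\|.
$$
\end{lemma}
\begin{proof}
If $U$ has no bad point, this follows from Lemma~\ref{lem-dynkin}.
Otherwise let $w\in U$ be bad, and fix $0<\rho<1$. The $o(1)$ terms below
may depend on $\rho$. For large $L_0$, the ball $W=V_{\rho^2R}(w)$ contains
all bad points of $V_R$.

Suppose first that $|x-w|>\rho R$. Apply the case without bad points to
$V_R\setminus W$ and a smooth nonnegative function equal to
$|\xi-w/R|^{2-d}$ for $|\xi-w/R|\geq\rho^2/2$. This gives
$$
\Prw_x(H_W<\tau_R)\leq\rho^{2-d}/\rho^{2(2-d)}+o(1)\leq\rho+o(1).
$$
Outside this event, $\tau_U=\tau_{U\setminus W}$. The case without bad
points, applied to $U\setminus W$ and $\phi$, now bounds the difference in
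the statement by $(2\rho+o(1))\|\phi\|$.

If $|x-w|\leq\rho R$, run the walk until it leaves $U\cap V_{\rho R}(w)$.
This changes $\phi(X_n/R)$ by at most $C\rho\|\phi\|$. The walk has then
either left $U$ or reached a point covered by the previous case. So for all
$x$ the difference is at most $(C\rho+o(1))\|\phi\|$, and $\rho$ was
arbitrary.
\end{proof}

\subsection{Proof of the main technical statement}
\begin{proof}[Proof of Proposition~\ref{prop-main}]
{\it Initial scales.} Since $\alpha<1$ and $\beta<d-2$, (F2) shows that for
large $K$, simple random walk satisfies (R1) and (R2) with the right sides
halved, for all $r\geq L_0^{9/10}$. For this walk, $\Lam_0=I/d+O(1/L_0)$ by
symmetry. Exit laws from a finite set depend continuously on the
environment. So for small $\e_0$, all balls with radius in
$[L_0^{9/10},L_1]$ are regular and $|\Lam_0-I/d|\leq L_0^{-a}$. In
particular, $\cC(L_1)$ holds.

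It now suffices to assume $\cC(R/2)$ for some $R>L_1$ and to prove the
required bound for $V_R$. Choose $k$ as in~\eqref{eq-scales}. Since
$4KL_k\leq R/2$, we may use~\eqref{eq-bad} and~\eqref{eq-cov} for all
indices up to $k$. In particular,
\begin{equation}\label{eq-nearid}
|\Lam_k-I/d|\leq C\sum_{j\geq0}L_j^{-a}\leq L_0^{-a/2}.
\end{equation}

{\it The exceptional event.} Call $y$ {\it rough} if $V_{R/K}(y)$ or
$V_{R/K^2}(y)$ is not regular. We have
$(\log R)^3\leq(1+a)^6(\log L)^3\leq1.04(\log L)^3$. Hence, by
$\cC(R/2)$ and~\eqref{eq-bad}, the events that a given point is rough, or
that it is $k$-bad, each have probability at most
$\exp(-\frac35(\log R)^3)$. Disjoint balls carry independent environments.
So outside an event of probability
$$
CR^{2d}\exp\left(-\tfrac65(\log R)^3\right)\leq\exp\left(-(\log R)^3\right),
$$
any two $k$-bad points of $V_R$ are within distance $4L$, and any two rough
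points of $V_R$ are within distance $2R/K$. Fix such an environment.
Lemma~\ref{lem-onebad} applies to it, and we show that $V_R$ is regular.

{\it Property} (R2). Take $U=V_R\setminus\Vb_{R/K^2}$ and a smooth
$\phi\geq0$ equal to $(K^2|\xi|)^{2-d}$ for $|\xi|\geq K^{-2}$. Then
$\phi(\cdot/R)$ equals $1-o(1)$ on $\partial V_{R/K^2}$ and is at most
$K^{2-d}$ outside $V_{R/K}$. By Lemma~\ref{lem-onebad}, the probability in
(R2) is at most $K^{2-d}+o(1)$. This is less than $\frac12K^{-\beta}$ if
$K$ and then $L_0$ are large.

{\it Property} (R1). Let $u:\Vb_R\to[0,1]$ be harmonic in $V_R$. Choose
$s\in\{1/4,1/2\}$ such that $\partial V_{sR}$ contains no rough point. Two
applications of (R1) give
$$
\osc_{V_{R/K^3}(y)}u\leq K^{-2\alpha}\leq1/K
\quad\text{for }y\in\partial V_{sR}.
$$
Consequently, the $K^3$-Lipschitz function $g:\R^d\to[0,1]$ defined by
$$
g(\xi)=\min\Big\{1,\ \min_{y\in\partial V_{sR}}
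\big(u(y)+K^3|\xi-y/R|\big)\Big\}
$$
satisfies $|g(y/R)-u(y)|\leq1/K$ on $\partial V_{sR}$. By (F3) and the
Arzel\`a--Ascoli theorem, $g$ is within $1/K$ on $\{|\xi|=s\}$ of a
harmonic polynomial $\phi$ from a finite list depending only on $d$ and
$K$. Thus $\|\phi\|\leq C$, and $|u-\phi(\cdot/R)|\leq2/K+o(1)$ on
$\partial V_{sR}$. Since $u(x)=\Erw_x[u(X_{\tau_{sR}})]$,
Lemma~\ref{lem-onebad} with $U=V_{sR}$ extends this bound to all of
$V_{sR}$. By (F3), $|\nabla\phi|\leq C_d$ on $\{|\xi|\leq1/8\}$. Therefore
$$
\osc_{\Vb_{R/K}}u\leq C_d/K+o(1).
$$
This is less than $K^{-\alpha}$ if $K$ and then $L_0$ are large.
\end{proof}

From now on $K$ and $L_0$ are fixed and $\e\leq\e_0$. The estimates
\eqref{eq-bad}, \eqref{eq-cov} and~\eqref{eq-nearid} then hold for all $k$.
So $\Lam_k$ converges to a positive definite diagonal matrix $\Lam$. Since
$R<|X_{\tau_R}|\leq R+1$, the first relation in~\eqref{eq-cov} shows that
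the limits~\eqref{eq-pinfty} exist and are the diagonal entries of $\Lam$.

\section{Mean sojourn times}\label{Stimes}
\subsection{An a priori bound}
Call a family of events indexed by a length $r$ {\it likely} if, for every
$m$, the complements have probability at most $C_mr^{-m}$, with $C_m$
independent of $\mu$. Intersections of polynomially many translates of
likely events are likely. All we need from Condition $\cB$ is that
\begin{equation}\label{eq-apriori}
\text{the event }\{T_r\leq r^{2+a/3}\}\text{ is likely.}
\end{equation}
Indeed, under $\cB$ the process $(X_n\cdot e_1)^2-n/(2d)$ is a
submartingale, so that $T_r\leq2d(r+1)^2$ almost surely.

Let $L=L_k$. Apply Lemma~\ref{lem-conc} with $f=0$ and
$\vartheta=L^{-2-a/2}$. The event $\mathcal G$ is likely, by
Proposition~\ref{prop-main} and~\eqref{eq-apriori}. Put
$D_k=\pE\bar F/(\vartheta b^2L^2)$, so that $0\leq D_k\leq CL^{a/2}$. Call
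$x$ {\it $k$-fine} if it is $k$-good and
$$
\left|(bL)^{-2}\Erw_x[\sigma]-D_k\right|\leq L^{-a},\qquad
T_{2L}(x)\leq L^{2+a/2}.
$$
By Lemma~\ref{lem-conc}, \eqref{eq-bad} and~\eqref{eq-apriori}, it is
likely that a given point is $k$-fine. By Borel--Cantelli, $\pP$-almost
surely,
\begin{equation}\label{eq-allfine}
\text{for every $p$, all points of $V_{L_k^p}$ are $k$-fine once $k$ is large.}
\end{equation}

\subsection{Proof of the main theorem on sojourn times}
\begin{proof}[Proof of Theorem~\ref{thm-times} and Corollary~\ref{cor-moments}]
Suppose that all points of $V_R$ are $k$-fine. Let $x\in V_R$, and define
$N$ as in Lemma~\ref{lem-dynkin} with $U=V_R$. Then
$$
\Erw_x[\sigma_N]=\Erw_x\Big[\sum_{j<N}\Erw_{Y_j}[\sigma]\Big]
=(bL)^2\big(D_k+O(L^{-a})\big)\Erw_x[N].
$$
After time $\tau_R$, the $N$th step ends at the latest when the walk is
outside $V_{2L}(Y_{N-1})$. Conditioning on the radii and using the strong
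Markov property at $\tau_R$, we get
$0\leq\Erw_x[\sigma_N-\tau_R]\leq L^{2+a/2}$. Together with~\eqref{eq-N}
and $D_k\leq CL^{a/2}$, this gives
\begin{equation}\label{eq-time}
R^{-2}\Erw_x[\tau_R]=D_k\big(1-|x|^2/R^2\big)+O(L_k^{-a/2}).
\end{equation}

There is $k_0$, independent of $\mu$, such that for each $k\geq k_0$ some
environment has all points of $V_{2L_{k+1}}$ $k$-fine and the origin
$(k+1)$-fine. In this environment, average~\eqref{eq-time} at $x=0$ over
$R\in[L_{k+1},2L_{k+1}]$ with weight proportional to $R^2$. The result is
$D_{k+1}=D_k+O(L_k^{-a/2})$. Hence $D=\lim D_k$ exists, and
$|D-D_k|\leq CL_k^{-a/2}$ for $k\geq k_0$.

For fixed $k$ and $\e\to0$, the number $D_k$ converges, uniformly in $\mu$,
to its value for simple random walk. That value is $1+O(1/L_k)$, because
$|X_n|^2-n$ is then a martingale. Choosing first $k$ and then $\e_0$, we
obtain $|D-1|\leq\eta$.

Finally, \eqref{eq-allfine} and the translates of~\eqref{eq-time} show that
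almost surely, for every $p$,
$$
\lim_{R\to\infty}\ \sup_{|x|\leq R^p}\ \sup_{y\in V_R(x)}
\left|R^{-2}\Erw_y[\tau_{V_R(x)}]-D\big(1-|y-x|^2/R^2\big)\right|=0.
$$
Taking $y=x$ proves the theorem. It also follows that
$\sup_{|x|\leq R^p}T_R(x)/R^2\to D\leq2$, and~\eqref{eq-kac} gives the
corollary.
\end{proof}

\section{A quenched invariance principle}\label{Sclt}
\begin{proof}[Proof of Theorem~\ref{thm-clt}]
The limits~\eqref{eq-pinfty} were identified at the end of
Section~\ref{Sind}. Take $\e$ so small that $D\geq1/2$, and fix $\omega$
satisfying~\eqref{eq-allfine}. For large $n$, put $R=\sqrt n$ and choose
$k,L,h$ as in~\eqref{eq-scales}. Fix $S>0$. Since $h^{-2}\leq L^{6a}$, for
large $n$ the first $Sh^{-2}$ coarse grained steps all start in $V_{L^2}$,
hence at $k$-fine points. The following estimates, as $n\to\infty$, are
uniform over these steps.

The increments of $Y_j/\sqrt n$ are bounded by $2h$. Given the past, they
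have mean $O(hL^{-4a})=o(h^2)$ and covariance $h^2(\Lam+o(1))$. Subtracting
the conditional means changes the process by $o(1)$ and makes it a
martingale. By (F4), $(Y_{\lfloor s/h^2\rfloor}/\sqrt n)_{s\geq0}$
converges in law to a Brownian motion $W$ with diffusion matrix $\Lam$.

The increments of $\sigma_j/n$ have conditional mean $h^2(D+o(1))$.
By~\eqref{eq-kac}, their conditional second moments are at most
$2L^{4+a}/n^2\leq2h^4L^a=o(h^2)$. Doob's inequality gives
$$
\sup_{s\leq S}\left|\sigma_{\lfloor s/h^2\rfloor}/n-Ds\right|\to0
\quad\text{in $\Prw_{0,\omega}$-probability}.
$$
Let $j_n(t)=\max\{j:\sigma_j\leq tn\}$. By monotonicity, $h^2j_n(t)\to t/D$
in probability, uniformly on compact intervals. This limit is deterministic
and $W$ is continuous, so $(Y_{j_n(t)}/\sqrt n)_{t\geq0}$ converges in law
to $(W_{t/D})_{t\geq0}$. Since $|X^n_t-Y_{j_n(t)}|\leq2L+1=o(\sqrt n)$, the
theorem follows.
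\end{proof}

\section{Removing Condition $\cB$}\label{SnoB}
To prove Theorem~\ref{thm-noB}, it remains to derive~\eqref{eq-apriori}
from $\czero(\e)$ and $\cone$. The point is that a trap has to block many
disjoint escape routes at once.

\begin{lemma}\label{lem-escape}
The event
$\{\Prw_{0,\omega}(X_n\neq0\text{ for }1\leq n\leq\tau_R)\geq1/R\}$ is likely.
\end{lemma}
\begin{proof}
Call $V_r(x)$ {\it open} if
$q(y)=\Prw_y(H_{V_{r/8}(x)}<\tau_{V_r(x)})\geq16^{-d}$ for all
$y\in V_{r/2}(x)$. Apply Lemma~\ref{lem-onebad} with radius $r$, with
$U=V_r\setminus V_{r/8}$ and with $\phi(\xi)=|\xi|^{2-d}$ for
$|\xi|\geq1/16$. If $L_0$ was chosen large enough, it gives
$2^{d-2}-\frac12\leq1+16^{d-2}q(y)$ for $y\in U\cap V_{r/2}$, so that $V_r$
is open. By~\eqref{eq-bad} and~\eqref{eq-nearid}, the hypothesis of that
lemma is likely. Hence it is likely that $V_r$ is open.

Let $R$ be large, and put
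$$
\lambda=\log R,\qquad m=\lambda^{0.55},\qquad\rho=\exp(\lambda^{0.4}).
$$
By Proposition~\ref{prop-main}, all balls $V_{K^j\rho}$, $j\geq1$, are
regular, except with probability $C\exp(-\lambda^{1.2})$. In that case
Lemma~\ref{lem-hit} shows that from any point outside $V_{K\rho}$, the walk
leaves $V_R$ before visiting $0$ with probability at least
$1-K^{-\beta}\geq1/2$.

Let $s_j=m^{3/2}(1+1/(8m))^j$, and let $J$ be minimal with $s_J\geq2K\rho$.
Then $J\leq C\lambda^{0.95}$. To a unit vector $v$ we associate the {\it
chain} of balls $V_{s_j/m}(x_j)$, $0\leq j\leq J$, where $x_j$ is a lattice
point nearest to $s_jv$. The chain lies in $V_R\setminus\{0\}$, its last
ball lies outside $V_{K\rho}$, and all its points $y$ satisfy
$|y/|y|-v|\leq4/m$. Its radii are at least $\sqrt m$, so with probability
at least $1/2$ all its balls are open. As $d\geq3$, there are at least
$cm^2$ unit vectors at mutual distance at least $10/m$. Their chains are
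disjoint, hence independent. So some chain consists of open balls, except
with probability $\exp(-c\lambda^{1.1})$.

Let the walk follow a shortest lattice path from $0$ to the point $x_0$ of
such a chain. Since $V_{s_j/(8m)}(x_j)\subset V_{s_{j+1}/(2m)}(x_{j+1})$,
it can pass from each ball $V_{s_j/(8m)}(x_j)$ to the next, without leaving
the chain, with probability at least $16^{-d}$. The probability of leaving
$V_R$ without returning to $0$ is therefore at least
$$
(4d)^{-Cm^{3/2}}\cdot16^{-dJ}\cdot\tfrac12
\geq\exp(-C\lambda^{0.95})\geq1/R.
$$
Both exceptional probabilities decay faster than any power of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-noB}]
Apply Lemma~\ref{lem-escape} to the balls $V_{2r}(y)$, $y\in V_r$. It is
then likely that, from any starting point, each $y\in V_r$ is visited at
most $2r$ times on average before $\tau_r$. So $\{T_r\leq r^{2+\gamma}\}$
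is likely for $\gamma=d$.

Suppose that this event is likely for some $0<\gamma\leq d$. With the
scales~\eqref{eq-scales}, it is then likely that all $y\in V_R$ are
$k$-good and satisfy $T_{2L}(y)\leq(2L)^{2+\gamma}$. In that case
Lemma~\ref{lem-dynkin} gives, for $x\in V_R$,
$$
\Erw_x[\tau_R]\leq\Erw_x[\sigma_N]\leq2h^{-2}(2L)^{2+\gamma}
\leq CR^{2+\gamma/(1+a)}.
$$
Hence $\gamma$ can be replaced by $\gamma/(1+a/2)$. Finitely many
repetitions give~\eqref{eq-apriori}, and Sections~\ref{Stimes}
and~\ref{Sclt} apply unchanged.
\end{proof}

\end{document}
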